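# Sharp error bounds for semidefinite localization, down to the rigidity threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $n$ uniform points in the $d$-dimensional cube, where the squared distance of each pair within distance $r$ is measured with adversarial error at most $\Delta$. Javanmard and Montanari bounded the error of trace minimization by $C(nr^d)^5\Delta/r^4$ for $r\ge 10\sqrt d(\log n/n)^{1/d}$. We remove the factor $(nr^d)^5$, which makes the bound sharp. We prove it for every radius at which the minimum degree is at least $d+1$, a condition necessary for unique reconstruction. We also show that trace maximization has error $O(\Delta/r^2)$, matching their algorithm-independent lower bound. The noiseless case proves their conjecture of a sharp threshold for global rigidity, in hitting-time form.

## 1. Introduction

### The model

Fix $d\ge2$. Let $x_1,\dots,x_n$ be independent and uniform in $\Omega=[0,1]^d$. The graph $G_r$ joins $i$ and $j$ when $|x_i-x_j|\le r$. On each edge we observe
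$$\tilde D_{ij}=|x_i-x_j|^2+z_{ij},\qquad |z_{ij}|\le\Delta .$$
Put $D_{ij}(Q)=Q_{ii}+Q_{jj}-2Q_{ij}$ and
$$\mathcal F=\{Q\succeq0:\ Q\mathbf 1=0,\ |D_{ij}(Q)-\tilde D_{ij}|\le\Delta\text{ on every edge}\}.$$
Let $X\in\mathbb R^{n\times d}$ be the matrix of centered positions. Then $Q_0=XX^T\in\mathcal F$.

A matrix $Q\in\mathcal F$ gives the estimate $\hat X=U\Sigma^{1/2}$, where $\Sigma$ contains its $d$ largest eigenvalues and $U$ contains corresponding orthonormal eigenvectors. We use two losses:
$$\mathcal L_1(Q)=\frac1{n^2}\|\hat X\hat X^T-XX^T\|_1,\qquad 
\mathcal L_\infty(Q)=\min_{O\in \mathsf O(d)}\max_i|(\hat X-XO)_i|.$$
Here $\|\cdot\|_1$ is the sum of the absolute values of the entries, and $(\cdot)_i$ is the $i$th row. The first loss is the metric $d(X,\hat X)$ of [1]. The second is the position error of the worst vertex.

The algorithm of [1] minimizes $\operatorname{Tr}Q$ over $\mathcal F$. It does not impose $Q\mathbf 1=0$, but every trace minimizer satisfies this automatically.

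Throughout, $c,C>0$ depend only on $d$, and "w.h.p." means with probability tending to one as $n\to\infty$.

### Previous results

Javanmard and Montanari [1] proved that for $r\ge10\sqrt d(\log n/n)^{1/d}$, w.h.p. the trace minimizer satisfies
$$\mathcal L_1\le C(nr^d)^5\,\Delta/r^4 .$$
They gave the lower bound $c\min\{\Delta/r^4,1\}$ for this algorithm under a particular choice of errors, and the lower bound $c\Delta/r^2$ for arbitrary algorithms. The factor $(nr^d)^5$ ranges from order $\log^5n$ to order $n^5$, and they suggested that it is an artifact. They also conjectured that global rigidity has a sharp threshold at some radius $C_*(d)(\log n/n)^{1/d}$.

To my knowledge, theirs is still the best bound for this model. The closest other results are these.

- Noiseless localizability at sufficiently large radii is proved by lateration in [2, 3].
- Arias-Castro, Javanmard and Pelletier [4] bound the errors of Isomap and maximum variance unfolding in manifold learning. Their bounds include a discretization term.
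- Arias-Castro and Vishwanath [5] prove stability of sequential lateration and of stress minimization for sufficiently small noise. Their constant depends on the configuration, and their general bound on it is exponential in $n$.
- Lew, Nevo, Peled and Raz [6] prove hitting-time theorems for rigidity of Erdős–Rényi graphs.
- The general bounds on threshold widths for geometric graphs in [7] are at least of order $(\log n/n)^{1/d}$, so they do not imply the conjecture.

### New results

Let $r_*$ be the smallest radius at which $G_r$ has minimum degree at least $d+1$.

**Theorem 1.** W.h.p. the following hold simultaneously for all $r\in[r_*,\sqrt d]$, all $\Delta\ge0$ and all errors $|z_{ij}|\le\Delta$.

**(a) All feasible points.** Every $Q\in\mathcal F$ satisfies
$$-C\frac{\Delta}{r^4}\le D_{ij}(Q)-|x_i-x_j|^2\le C\frac\Delta{r^2}\qquad\text{for all pairs }i,j,$$
and $\mathcal L_1(Q)+\mathcal L_\infty(Q)\le C\Delta/r^4$.

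**(b) Trace minimization.** Every trace minimizer satisfies $\mathcal L_1(Q)\le C\min\{\Delta/r^4,1\}$. If all $|z_{ij}|\le\Delta/2$, it also satisfies $\mathcal L_1(Q)\ge c\min\{\Delta/r^4,1\}$.

**(c) Trace maximization.** Every maximizer of the trace over $\mathcal F$ satisfies $\mathcal L_1(Q)\le C\Delta/r^2$.

**(d) The rate $\Delta/r^2$ at every vertex.** Let $D^+_{ij}=\max_{Q\in\mathcal F}D_{ij}(Q)$. Every minimizer of $\max_{i,j}(D^+_{ij}-D_{ij}(Q))$ over $\mathcal F$ satisfies $\mathcal L_1(Q)+\mathcal L_\infty(Q)\le C\Delta/r^2$.

The estimator in (c) is maximum variance unfolding [8] with interval constraints. Trace maximization was also used for noisy localization in [9]. The estimator in (d) requires $\binom n2+1$ semidefinite programs.

The rate $\Delta/r^2$ is optimal in the sense observed in [1]. Suppose $z=0$ and $\Delta<r^2$. Then $X$ and $\sqrt{1-\Delta/r^2}\,X$ both fit the measurements within $\Delta$, and they are $c\Delta/r^2$ apart in either loss. So no estimator can guarantee a better rate for all configurations that fit the measurements. This argument does not cover estimators that use outside knowledge of the scale, such as the exact value of $r$.

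The framework $(G_r,x)$ is *globally rigid* if every configuration in $\mathbb R^d$ with the same edge lengths is congruent to $x$. It is *universally rigid* if this holds for configurations in every dimension.

**Theorem 2.** W.h.p., for every $r$, the following are equivalent:

- $G_r$ has minimum degree at least $d+1$;
- $(G_r,x)$ is globally rigid;
- $(G_r,x)$ is universally rigid.

Moreover, if $\theta$ is the volume of the unit ball, then in probability
$$\frac{r_*}{(\log n/n)^{1/d}}\longrightarrow C_*(d)=\Big(\frac{2^{d-1}}{d\,\theta}\Big)^{1/d}.$$

This proves Conjecture 1 of [1] for all $d\ge2$, and shows that the range of $r$ in Theorem 1(a) cannot be enlarged. In the plane, the constant $10\sqrt2$ of [1] becomes $1/\sqrt\pi$.

### Method

We follow the segment from $x_i$ to $x_j$ through virtual points, each an exact affine combination of nearby vertices. An elementary identity splits the error into stretching, of size $\Delta/r^2$, and bending, of size $\Delta/r^4$. Bending only shortens distances, which is why maximizing the trace is better than minimizing it.

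Near $r_*$ the sample has holes. We show that the vertices near a hole can be laterated in $O(\log\log n)$ rounds, at a total cost of $n^{o(1)}$. This cost is paid only at the two ends of the segment, where it is negligible.

Local affine dependencies were used for localization in [1, 10], and lateration in [2, 5, 11]. The tiling and small-cluster estimates follow the approach of Penrose to connectivity [12]. The bending map in (b) is from [1]. In (c), the step from a one-sided bound to an $\ell_1$ bound follows [13]; see also [4]. All proofs are given in full.

## 2. Deterministic estimates

We identify vertices with their positions. Let $y_1,\dots,y_n$ lie in any Euclidean space, and put
$$e_{ij}=|y_i-y_j|^2-|x_i-x_j|^2,\qquad \operatorname{err}(S)=\max_{i,j\in S}|e_{ij}|.$$
For $\mu\in\mathbb R^n$ write $x(\mu)=\sum_a\mu_ax_a$ and $y(\mu)=\sum_a\mu_ay_a$. If the entries of $\mu$ and of $\nu$ each sum to zero, expanding the squares gives
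$$\mathcal B(\mu,\nu):=\langle y(\mu),y(\nu)\rangle-\langle x(\mu),x(\nu)\rangle=-\frac12\sum_{a,b}\mu_a\nu_be_{ab}.\tag{1}$$

A *representation* of a point $t$ is a vector $\lambda$ with $\sum_a\lambda_a=1$ and $x(\lambda)=t$. Its *norm* is $\|\lambda\|_1$. The indicator vector of a vertex $u$ is $\mathbf 1_u$.

The *width* of a finite set $T\subset\mathbb R^d$ is $\min_{|v|=1}\max_{a,b\in T}\langle v,a-b\rangle$. The empty set has width zero, as does every set of at most $d$ points.

**Lemma 3.** Let a vertex set $T$ have width at least $w>0$, and let $\operatorname{dist}(t,T)\le D$ with $D>0$. Then $t$ has a representation supported on $T$ with norm at most $1+2D/w$.

*Proof.* The convex set $\operatorname{conv}T-\operatorname{conv}T$ has support function at least $w$ on unit vectors, so it contains $B(0,w)$. Take $a\in T$ with $|t-x_a|\le D$. Then $t-x_a=(D/w)(x(\alpha)-x(\alpha'))$ for some probability vectors $\alpha,\alpha'$ on $T$. Use $\mathbf 1_a+(D/w)(\alpha-\alpha')$. ∎

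**Lemma 4 (one round of lateration).** Let $S\subset S'$, $\operatorname{diam}S'\le D$ and $\operatorname{err}(S)\le\varepsilon$. Suppose that each $u\in S'\setminus S$ has a set $T_u\subset S$ of width at least $w>0$ with $|e_{ua}|\le\varepsilon$ for all $a\in T_u$. Then
$$\operatorname{err}(S')\le324\Lambda^4\varepsilon,\qquad \Lambda=1+2D/w.$$

*Proof.* We first show that if $T\subset S'$ has width at least $w$ and $u,v\in S'$, then
$$|e_{uv}|\le18\Lambda^2\varepsilon',\qquad \varepsilon'=\max\{\operatorname{err}(T\cup\{u\}),\operatorname{err}(T\cup\{v\})\}.\tag{2}$$
Take representations $\alpha,\alpha'$ of $x_u,x_v$ on $T$ with norm at most $\Lambda$. Put $\mu=\mathbf 1_u-\alpha$, $\nu=\mathbf 1_v-\alpha'$ and $\kappa=\alpha-\alpha'$. Each has sum zero and norm at most $2\Lambda$, and
$$e_{uv}=\mathcal B(\mu-\nu+\kappa,\ \mu-\nu+\kappa).$$
Expand this into nine terms. By (1), every term except $\mathcal B(\mu,\nu)$ and $\mathcal B(\nu,\mu)$ has absolute value at most $2\Lambda^2\varepsilon'$. Since $x(\mu)=x(\nu)=0$, Cauchy–Schwarz gives
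$$|\mathcal B(\mu,\nu)|\le\sqrt{\mathcal B(\mu,\mu)\mathcal B(\nu,\nu)}\le2\Lambda^2\varepsilon'.$$
This proves (2).

For $u\in S'\setminus S$ and $v\in S$, apply (2) with $T=T_u$. This gives $\operatorname{err}(S\cup\{u\})\le18\Lambda^2\varepsilon$. For $u,v\in S'\setminus S$, apply (2) with $T=S$. ∎

**Lemma 5 (stretching and bending).** Let $\rho>0$, let $\Lambda,\Gamma\ge1$, and let $\mathcal C$ be a set of vertices. Assume:

1. Every $t$ in the convex hull of the sample has a representation of norm at most $\Lambda$ supported on $\mathcal C\cap B(t,\rho)$.
2. $|e_{ab}|\le\varepsilon$ whenever $a,b\in\mathcal C$ and $|x_a-x_b|\le4\rho$.
3. $|e_{ab}|\le\Gamma\varepsilon$ whenever $|x_a-x_b|\le4\rho$.

Then, with $m=\lceil\sqrt d/\rho\rceil$, all pairs satisfy
$$-C\Lambda^2(m^4+\Gamma m^2)\,\varepsilon\le e_{ij}\le C\Lambda^2(m^2+\Gamma m)\,\varepsilon .$$

*Proof.* Put $\ell=|x_i-x_j|$ and $t_k=x_i+(k/m)(x_j-x_i)$. Let $\lambda^0=\mathbf 1_i$ and $\lambda^m=\mathbf 1_j$. For $0<k<m$, let $\lambda^k$ represent $t_k$ as in assumption 1. Put $v_k=y(\lambda^k-\lambda^{k-1})$.

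The supports of $\lambda^{k-1},\lambda^k,\lambda^{k+1}$ lie in $B(t_k,2\rho)$. Also
$$|x(\lambda^k-\lambda^{k-1})|=\ell/m,\qquad x(\lambda^{k+1}-2\lambda^k+\lambda^{k-1})=0.$$
Hence (1) gives
$$\big||v_k|^2-\ell^2/m^2\big|\le2\Lambda^2\varepsilon,\qquad |v_{k+1}-v_k|^2\le8\Lambda^2\varepsilon,$$
except that the first and last inequality of each family carry an extra factor $\Gamma$. In particular, $|v_k-v_l|^2\le8\Lambda^2\varepsilon(m+2\sqrt\Gamma)^2$ for all $k,l$. Now use the identity
$$|y_j-y_i|^2=\Big|\sum_{k=1}^mv_k\Big|^2=m\sum_{k=1}^m|v_k|^2-\sum_{k<l}|v_k-v_l|^2 .$$
The first term on the right differs from $\ell^2$ by at most $2\Lambda^2\varepsilon\, m(m+2\Gamma)$. The subtracted sum lies between $0$ and $4\Lambda^2\varepsilon\, m^2(m+2\sqrt\Gamma)^2$. ∎

We also need a volume inequality. Write $|R|$ for the volume of a region $R$. All balls are closed.

**Lemma 6.** Let $\mathcal O=[0,\infty)^j\times\mathbb R^{d-j}$, let $A\subset\mathcal O$ be compact, and let $0<\eta\le1$ and $s>0$. If $\operatorname{diam}A\ge\eta s$, then
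$$|\{x\in\mathcal O:0<\operatorname{dist}(x,A)\le s\}|\ge2^{-j}\big(1+(\eta/2)^d\big)\theta s^d .$$

*Proof.* Call the set on the left the collar. Replacing $A$ by the union of its $2^j$ reflections in the walls of $\mathcal O$ does not change its distance from any point of $\mathcal O$. By symmetry it therefore suffices to treat $j=0$.

Take $p,q\in A$ with $|p-q|\ge\eta s$, and put $Y=B(p,s)\cup B(q,s)$. The set $B(q,s)\setminus B(p,s)$ contains an open ball of radius $\eta s/2$, so $|Y|\ge(1+(\eta/2)^d)\theta s^d$.

Consider all lines in a fixed direction orthogonal to $p-q$. Such a line meets the two balls in concentric intervals, so it meets $Y$ in length at most $2s$. If the line meets $A$, it meets the collar in length at least $2s$, before its first and after its last point in $A$. If it misses $A$, its intersection with $Y$ lies in the collar. By Fubini's theorem, the collar has volume at least $|Y|$. ∎

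## 3. The sample at the critical radius

From now on $n$ is large. We discard the null events that $d+1$ vertices lie in a hyperplane, or that a vertex lies on the boundary of a tile in one of the tilings used below.

Let $\psi(\mu)=e^{-\mu}\sum_{k=0}^d\mu^k/k!$. This function is decreasing, and
$$\psi(\mu)\le Ce^{-\mu/2},\qquad \psi(\mu')\le e^{\mu-\mu'}\psi(\mu)\quad(0\le\mu'\le\mu).\tag{3}$$
Define
$$\mathcal E(r)=n\int_\Omega\psi\big(n|\Omega\cap B(p,r)|\big)\,dp .$$
This is continuous and nonincreasing, with $\mathcal E(0)=n$ and $\mathcal E(\sqrt d)=o(1)$. So we can choose a deterministic radius $r_0$ with
$$\mathcal E(r_0)=\sqrt{\log n}.$$
Put $\beta=2^{d-1}/d$. Since $k\le2^{k-1}$ for integers $k\ge0$,
$$2^{-j}\beta\ge1-j/d\qquad(0\le j\le d).\tag{4}$$

**Lemma 7.** If $n\theta r^d=b\log n$ with $b>\beta$ fixed, then $\mathcal E(r)\to0$. Moreover, $n\theta r_0^d\sim\beta\log n$.

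*Proof.* Let $n\theta r^d=b\log n$ with $b>0$ fixed. The points $p$ within distance $r$ of exactly $j$ facets of $\Omega$ fill a volume $O(r^j)$, and they satisfy $|\Omega\cap B(p,r)|\ge2^{-j}\theta r^d$. They contribute at most $n^{1-j/d-2^{-j}b+o(1)}$ to $\mathcal E(r)$. By (4), this tends to zero if $b>\beta$.

For small fixed $\delta>0$, the points with $p_1,\dots,p_{d-1}\le\delta r$ satisfy $|\Omega\cap B(p,r)|\le(2^{1-d}+C\delta)\theta r^d$. Hence
$$\mathcal E(r)\ge n^{1/d-b(2^{1-d}+C\delta)+o(1)}.$$
If $b<\beta$ and $\delta$ is small, this is a positive power of $n$. Monotonicity of $\mathcal E$ gives the second claim. ∎

**Lemma 8 (empty regions).** Fix $K,\delta,\gamma>0$, and tile $\Omega$ by equal cubes of side $(1+o(1))\delta r_0$. W.h.p. the following holds for every $p\in\Omega$. If exactly $j$ facets lie within distance $Kr_0$ of $p$, then the empty tiles meeting $B(p,Kr_0)$ have total volume at most $(2^{-j}+\gamma)\theta r_0^d$.

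*Proof.* Given $j$, there are $O(r_0^{j-d})=O(n^{1-j/d})$ choices for the tile containing $p$. For each there are $O(1)$ possible collections of tiles meeting $B(p,Kr_0)$. A collection of volume greater than $(2^{-j}+\gamma)\theta r_0^d$ is empty with probability at most $n^{-\beta(2^{-j}+\gamma)+o(1)}$. Apply (4) and a union bound. ∎

Write $B_p=\Omega\cap B(p,r_0)$.

**Lemma 9.** There is $c_1=c_1(d)>0$ such that any two points of $\Omega$ at distance $s\le2r_0$ can be labelled $p,q$ so that $|B_q\setminus B_p|\ge c_1sr_0^{d-1}$.

*Proof.* Reflect the cube so that all coordinates of both points are at most $3/4$. Choose the labels and a coordinate $i$ with $q_i-p_i\ge s/\sqrt d$. Let $u$ be any unit vector with nonnegative coordinates, within distance $1/(2\sqrt d)$ of the $i$th basis vector. Then $\langle u,q-p\rangle\ge s/(2\sqrt d)$. Hence $q+tu\in B_q\setminus B_p$ whenever $r_0-s/(2\sqrt d)<t\le r_0$. Integrate over $u$ and $t$ in polar coordinates. ∎

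Put $\tau=(\log n)^{-d-2}$. Call a finite set *flat* if its width is at most $\tau r_0$. Subsets of flat sets are flat. We use the following fact.

**(F)** *A flat set of at least $d+1$ vertices lies within distance $d\tau r_0$ of the hyperplane through some $d$ of its points.*

To see this, project the set along a direction attaining its width. Choose $d$ points whose projections span a simplex of maximal $(d-1)$-dimensional volume. This volume is positive by general position. By Cramer's rule, the projection of any point $x$ of the set has barycentric coordinates $\lambda_a\in[-1,1]$ in this simplex. The vector $\sum_a\lambda_a(x-x_a)$ is parallel to the direction of projection, so its length is at most $d\tau r_0$.

**Lemma 10.** Let $R_1,R_2\subset\Omega$ be disjoint regions, possibly empty, each of diameter at most $2r_0$. Take $n'$ independent uniform points, where $n-d-2\le n'\le n$. The probability that the points in $R_1$ form a flat set and the points in $R_2$ form a flat set is at most $C\psi(n|R_1|)\psi(n|R_2|)$.

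*Proof.* On this event, by (F), we can select $k_i\le d$ points in $R_i$ so that no other point lies in $R_i\setminus S_i$. Here $S_i$ is empty if $k_i<d$. If $k_i=d$, it is the $d\tau r_0$-neighborhood of the hyperplane through the selected points. In both cases $|R_i\cap S_i|\le C\tau r_0^d$. A union bound over the selections gives at most
$$\sum_{k_1,k_2\le d}\frac{(n|R_1|)^{k_1}(n|R_2|)^{k_2}}{k_1!\,k_2!}\exp\!\Big(-(n'-2d)\big(|R_1|+|R_2|-C\tau r_0^d\big)\Big).$$
The claim follows because $n\tau r_0^d\to0$ and $|R_i|\to0$. ∎

Fix $\eta\in(0,1/8]$ with $\theta\eta^{1/3}\le c_1/4$, and put $\sigma(s)=r_0(s/r_0)^{2/3}$. Two distinct vertices $p,q$ at distance $s\le\eta r_0$ form a *bad pair* if the vertices in $B_p\setminus B(p,\sigma(s))$ form a flat set, and so do the vertices in $B_q\setminus B(q,\sigma(s))$.

**Lemma 11.** We have $r_*/r_0\to1$ in probability. Moreover, w.h.p.:

- **(P1)** There is no bad pair, and no two vertices are within distance $n^{-2}$.
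- **(P2)** $r_0<r_*\le2r_0$.
- **(P3)** No vertex has a flat set of neighbors in $G_{r_*}$.

*Proof.* Since $d\ge2$,
$$n^2\int_\Omega\int_{\mathbb R^d}\psi(n|B_p|)\,e^{-c_1n|p-q|r_0^{d-1}/4}\,dq\,dp=C\,\mathcal E(r_0)\,(nr_0^d)^{1-d}=o(1).\tag{5}$$

*(P1).* Condition on two vertices at distance $s\le\eta r_0$, labelled as in Lemma 9. Put $R_1=B_p\setminus B(p,\sigma(s))$ and $R_2=B_q\setminus B_p$. Since $s+\sigma(s)\le r_0$, we have $R_2\subset B_q\setminus B(q,\sigma(s))$. So if the pair is bad, the vertices in each $R_i$ form a flat set. Also
$$\theta\sigma(s)^d\le\theta r_0^d(s/r_0)^{4/3}\le c_1sr_0^{d-1}/4 .$$
By Lemmas 9 and 10 and (3), the pair is bad with probability at most
$$C\psi(n|B_p|)\,e^{n\theta\sigma(s)^d}e^{-c_1nsr_0^{d-1}/2}\le C\psi(n|B_p|)\,e^{-c_1nsr_0^{d-1}/4}.$$
By (5), the expected number of bad pairs is $o(1)$. The expected number of pairs within distance $n^{-2}$ is $O(n^{2-2d})=o(1)$.

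*(P2).* Let $Z$ count the vertices of degree at most $d$ in $G_{r_0}$. For one or two disjoint regions of volume $O(\log n/n)$, the multinomial probabilities of bounded counts are uniformly $1+o(1)$ times the corresponding Poisson probabilities. Hence $\mathbb EZ\sim\mathcal E(r_0)\to\infty$. Likewise, pairs at distance greater than $2r_0$ contribute at most $(1+o(1))\mathcal E(r_0)^2$ to $\mathbb E[Z(Z-1)]$.

If a closer pair contributes, then $B_p$ and $B_q\setminus B_p$ each contain at most $d$ other vertices. By Lemmas 9 and 10, (3) and (5), such pairs contribute $o(1)$. Chebyshev's inequality now gives $Z>0$ w.h.p., that is, $r_*>r_0$.

For fixed $\delta>0$, Lemma 7 shows that the expected number of vertices of degree at most $d$ in $G_{(1+\delta)r_0}$ tends to zero. So $r_*\le(1+\delta)r_0$ w.h.p.

*(P3).* Assume (P2), and suppose that the neighbors of $p$ in $G_{r_*}$ form a flat set. Then some $d+1$ other vertices in $B(p,2r_0)$ form a flat set. Among the remaining $n-d-2$ vertices, those in $B_p$ also form a flat set.

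Given $p$ and the $d+1$ indices, these two events are independent. The first has probability at most $C\tau r_0^{d(d+1)}$ by (F). The second has probability at most $C\psi(n|B_p|)$ by Lemma 10. A union bound gives $C\tau(nr_0^d)^{d+1}\mathcal E(r_0)=o(1)$. ∎

## 4. The distance estimate

**Proposition 12.** W.h.p. the following holds for all $r\in[r_*,\sqrt d]$, all $\varepsilon\ge0$ and all configurations $y$ in any Euclidean space. If $|e_{ij}|\le\varepsilon$ on the edges of $G_r$, then for all pairs
$$-C\varepsilon/r^4\le e_{ij}\le C\varepsilon/r^2 .$$

*Proof.* We assume (P1)–(P3), and the conclusion of Lemma 8 for finitely many parameter choices that depend only on $d$. The rest of the argument is deterministic.

**Step 1: large radii.** Call a cube of side $h$ *good* if each of its $3^d$ subcubes of side $h/3$ contains a vertex. The vertices of a good cube have width at least $h/3$, as one sees by comparing vertices in opposite corner subcubes.

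Tile $\Omega$ by cubes of side $h'\sim Cr_0$, with $(h'/3)^d>2\theta r_0^d$. By Lemma 8 with $\gamma=1$, all these cubes are good. If $r\ge4\sqrt d\,h'$, Lemma 3 shows that Lemma 5 applies with $\mathcal C$ the whole sample, $\rho=r/4$, $\Lambda=1+6\sqrt d$ and $\Gamma=1$. This gives the claim.

It remains to treat $r_*\le r\le Cr_0$. For this it suffices to prove
$$-C\varepsilon/r_0^4\le e_{ij}\le C\varepsilon/r_0^2\tag{6}$$
when $|e_{ij}|\le\varepsilon$ on the edges of $G_{r_*}$. Recall that $G_{r_*}\supset G_{r_0}$.

**Step 2: a well-conditioned core.** Tile $\Omega$ by *blocks* of side $h=1/\lceil2\sqrt d/r_0\rceil$. Index them by integer vectors, and measure distances between blocks in the $\ell_\infty$ norm of their indices. Vertices in equal or touching blocks are adjacent in $G_{r_0}$. Starting from one block and adding one block at a time with Lemma 4, we obtain:

**(G)** *The vertex set of a connected family of at most $k$ good blocks has $\operatorname{err}\le C(d,k)\,\varepsilon$.*

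Apply Lemma 8 to the subcubes of side $h/3$, with $\gamma=1$. It gives an integer $M=M(d)$ such that, for any fixed distance, at most $M$ blocks within that distance of any given block fail to be good. Note that $M$ does not depend on the fixed distance.

Put $\rho=(M+1)\sqrt d\,h$ and $N=\lceil4\rho/h\rceil+1$. Call $b$ a *core block* if every block that is within distance $N$ of $b$ and agrees with $b$ in some coordinate is good. In particular, core blocks are good. Let $\mathcal C$ be the set of vertices in core blocks.

Every block $a$ is within distance $M$ of a core block. Indeed, at most $M$ blocks within distance $N+M$ of $a$ are not good. For each $i$, choose an index $b_i$ with $|b_i-a_i|\le M$ that is not the $i$th coordinate of any of them. Then $b$ is a core block. By Lemma 3, assumption 1 of Lemma 5 holds with the constant $\Lambda=1+6\rho/h$.

Two vertices of $\mathcal C$ within distance $4\rho$ lie in core blocks $b,b'$ at distance at most $N$. Walk monotonically from $b$ to $b'$, changing coordinates $2,\dots,d$ first and coordinate $1$ last. Each block on the walk is within distance $N$ of both ends. It also agrees with $b$ in coordinate $1$ or with $b'$ in coordinate $2$, so it is good. By (G), assumption 2 holds with $C\varepsilon$ in place of $\varepsilon$.

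The remaining steps prove assumption 3 with
$$\Gamma=\exp\big(C(\log\log n)^2\big).\tag{7}$$
Since $m=\lceil\sqrt d/\rho\rceil\asymp1/r_0=n^{1/d-o(1)}$, we have $\Gamma\le m$. Lemma 5 then gives (6).

**Step 3: local lateration.** Fix a vertex $v$, lying in block $a$. Put $J=\lceil5\sqrt d\rceil$, so that $Jh>2r_0$. Consider the $M+1$ disjoint frames of blocks
$$\{b:\ k<\|b-a\|_\infty\le k+J\},\qquad k=N,\ N+J,\ \dots,\ N+MJ.$$
One of them consists of good blocks. Fix its value of $k$.

This frame is nonempty and connected, even if the boundary of $\Omega$ truncates it. To check this, reflect the cube so that there is no truncation in the positive coordinate directions. The frame is the union of the boxes
$$F_i^\pm=\{b:\|b-a\|_\infty\le k+J,\ \pm(b_i-a_i)>k\}.$$
Every $F_i^+$ is nonempty, and every nonempty $F_i^\pm$ meets $F_l^+$ for all $l\ne i$. Since $d\ge2$, the union is connected.

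Let $W$ be the set of vertices in blocks within distance $k+J$ of $a$. Let $I_0$ be the set of vertices in blocks within distance $k$ of $a$. Then:

- $W$ contains every vertex within distance $4\rho$ of $v$;
- $W$ contains every $G_{r_*}$-neighbor of a vertex in $I_0$;
- $W\subset B(v,(K-1)r_0)$ for a constant $K=K(d)$;
- $\operatorname{err}(W\setminus I_0)\le C\varepsilon$, by (G).

Define the sets of vertices not yet laterated by
$$I_{t+1}=\{p\in I_t:\ \text{the }G_{r_*}\text{-neighbors of }p\text{ outside }I_t\text{ form a flat set}\}.$$
Lemma 4, with $w=\tau r_0$ and $D=2Kr_0$, gives inductively
$$\operatorname{err}(W\setminus I_t)\le C\,(C\tau^{-4})^t\,\varepsilon .$$
So (7) follows once we show that $I_t=\emptyset$ for some $t\le C\log\log n$. We will use that, since $r_*>r_0$,
$$p\in I_{t+1}\ \Longrightarrow\ \text{the vertices in }B_p\setminus I_t\text{ form a flat set}.\tag{8}$$

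**Step 4: $\operatorname{diam}I_t\le\eta r_0$ after a bounded number of rounds.** Put $\gamma=2^{-d}(\eta/2)^d/6$. Choose $\delta_1>0$ so small that $r'=(1-2\sqrt d\,\delta_1)r_0$ is positive and satisfies
$$2^{-j}\big(1+(\eta/2)^d\big)(r')^d\ge(2^{-j}+3\gamma)\,r_0^d\qquad(0\le j\le d).$$
Tile $\Omega$ by closed *cells* of side $(1+o(1))\delta_1r_0$. At most $N_1=N_1(d)$ cells meet $I_0$. The sets $I_t$ decrease, so for some $t\le N_1$ the sets $I_t$ and $I_{t+1}$ meet the same cells. Suppose, for a contradiction, that $\operatorname{diam}I_t>\eta r_0$.

Let $A$ be the union of these cells. Choose $P\subset I_{t+1}$ containing one vertex from each of them, and put
$$R=\Big(\bigcup_{p\in P}B_p\Big)\setminus A.$$
Every point within distance $r'$ of $A$ lies in $\bigcup_{p\in P}B(p,r_0)$, which is contained in $B(v,Kr_0)$. Let $j$ be the number of facets within distance $Kr_0$ of $v$. Inside $B(v,Kr_0)$, the cube coincides with an orthant having $j$ walls. Lemma 6 with $s=r'$ therefore gives
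$$|R|\ge(2^{-j}+3\gamma)\,\theta r_0^d.$$
On the other hand, $I_t\subset A$. So by (8), all vertices in $R$ lie in a union of at most $N_1$ slabs of width $\tau r_0$.

Take a finer tiling, of side $(1+o(1))\delta_2r_0$. Among its tiles meeting $R$, discard those that meet one of the slabs, one of the spheres $\partial B(p,r_0)$ with $p\in P$, or the boundary of a cell of $A$. There are boundedly many such slabs and surfaces, and $R\subset B(v,Kr_0)$. So the discarded volume is at most $C(\delta_2+\tau)r_0^d$, with $C$ independent of $\delta_2\le1$. Choose $\delta_2=\delta_2(d)$ so that this is at most $\gamma\theta r_0^d$ for large $n$.

The remaining tiles lie inside $R$ and avoid the slabs, so they are empty. Their total volume is at least $(2^{-j}+2\gamma)\theta r_0^d$. This contradicts Lemma 8.

**Step 5: the remaining cluster shrinks doubly exponentially.** Suppose that $D_t:=\operatorname{diam}I_t\le\eta r_0$. Let $p,q\in I_{t+1}$ be distinct, at distance $s$. If $\sigma(s)\ge D_t$, then $I_t\subset B(p,\sigma(s))\cap B(q,\sigma(s))$. By (8) the pair would then be bad, contrary to (P1). Hence $\sigma(s)<D_t$, and so
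$$D_{t+1}/r_0\le(D_t/r_0)^{3/2}.$$
After $O(\log\log n)$ further rounds the diameter is below $n^{-2}$. By (P1), at most one vertex remains. By (P3), it is removed in the next round. This proves (7), and with it the proposition. ∎

## 5. Proofs of the theorems

We work on the event of Proposition 12. By the law of large numbers, we may also assume
$$\tfrac n{24}I\preceq X^TX\preceq nI .$$
The rows of $X$ have norm at most $\sqrt d$. So the orthogonal projection $\Pi=X(X^TX)^{-1}X^T$ satisfies
$$|\Pi_{ij}|\le24d/n,\qquad\langle\Pi,Q_0\rangle=\operatorname{Tr}Q_0.\tag{9}$$

Each $Q\in\mathcal F$ is the Gram matrix of a centered configuration $y$ with $|e_{ij}|\le2\Delta$ on the edges. With $H=I-\mathbf 1\mathbf 1^T/n$ and $e=(e_{ij})$, we have $Q-Q_0=-\frac12HeH$. Writing $\|\cdot\|_{\max}$ for the largest absolute entry, we get
$$\|Q-Q_0\|_{\max}\le2\|e\|_{\max},\qquad\|Q-Q_0\|_1\le2\|e\|_1,\qquad\operatorname{Tr}(Q-Q_0)=\frac1{2n}\sum_{i,j}e_{ij}.\tag{10}$$
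Finally, every $n\times n$ matrix $S\succeq0$ satisfies
$$\|S\|_1\le\Big(\sum_i\sqrt{S_{ii}}\Big)^2\le n\operatorname{Tr}S.\tag{11}$$

**Lemma 13.** If $Q\in\mathcal F$ and $\|Q-Q_0\|_{\max}\le\varepsilon$, then $\mathcal L_1(Q)+\mathcal L_\infty(Q)\le C\varepsilon$.

*Proof.* The $i$th row of $\hat X$ has squared norm at most $Q_{ii}\le d+\varepsilon$. This settles the case $\varepsilon\ge1/48$.

Otherwise put $E=Q-Q_0$. Its operator norm satisfies $\|E\|\le n\varepsilon$. By Weyl's inequality,
$$\tfrac n{48}I\preceq\Sigma\preceq2nI,\qquad\|\hat X\hat X^T-Q_0\|\le2n\varepsilon .$$
From $\hat X=QU\Sigma^{-1/2}$ we get
$$\hat X=XZ+F,\qquad Z=X^TU\Sigma^{-1/2},\quad F=EU\Sigma^{-1/2}.$$
Each row of $F$ has norm at most $\sqrt n\,\varepsilon\sqrt{48/n}\le7\varepsilon$, so $\|F\|\le7\sqrt n\,\varepsilon$. Therefore
$$\|X(ZZ^T-I)X^T\|=\|(\hat X-F)(\hat X-F)^T-Q_0\|\le Cn\varepsilon .$$
It follows that $\|ZZ^T-I\|\le C\varepsilon$. The singular value decomposition of $Z$ gives an orthogonal $O$ with $\|Z-O\|\le C\varepsilon$. Every row of $\hat X-XO=X(Z-O)+F$ then has norm at most $C\varepsilon$. Since the rows of $X$ and $\hat X$ are bounded, every entry of $\hat X\hat X^T-XX^T$ is at most $C\varepsilon$ in absolute value. ∎

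### Proof of Theorem 1

**(a)** Apply Proposition 12 with $\varepsilon=2\Delta$, then (10) and Lemma 13. In particular $\mathcal F$ is compact, so all the optimizers in the theorem exist.

**(b)** A trace minimizer satisfies $\operatorname{Tr}\hat X\hat X^T\le\operatorname{Tr}Q\le\operatorname{Tr}Q_0\le dn$. By (11), $\mathcal L_1(Q)\le2d$. Together with (a), this gives the upper bound.

For the lower bound, assume $\Delta>0$ and put $\kappa^2=\min\{\Delta/r^4,1\}$. Let $y_i$ be the image of $x_i$ under the bending map
$$t\mapsto\big(\kappa^{-1}\sin\kappa t_1,\ \kappa^{-1}\cos\kappa t_1,\ t_2,\dots,t_d\big).$$
Let $s_{ij}$ be the difference of the first coordinates of $x_i$ and $x_j$. Then $e_{ij}=2\kappa^{-2}(1-\cos\kappa s_{ij})-s_{ij}^2$. Since $|\kappa s_{ij}|\le1$, Taylor's formula gives
$$-\kappa^2s_{ij}^4/12\le e_{ij}\le-\kappa^2s_{ij}^4/13 .$$
On edges, $|e_{ij}|\le\Delta/12$. As $|z_{ij}|\le\Delta/2$, the centered Gram matrix of $y$ lies in $\mathcal F$. Also
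$$\frac1{n^2}\sum_{i,j}s_{ij}^4\ge\Big(\frac1{n^2}\sum_{i,j}s_{ij}^2\Big)^2=\Big(\frac2n(X^TX)_{11}\Big)^2\ge\frac1{144}.$$
By (10), this feasible matrix has trace at most $\operatorname{Tr}Q_0-cn\kappa^2$. The same is then true of any trace minimizer $Q$, and of its truncation $\hat X\hat X^T$. By (9),
$$cn\kappa^2\le\operatorname{Tr}Q_0-\operatorname{Tr}\hat X\hat X^T\le\langle\Pi,\ Q_0-\hat X\hat X^T\rangle\le24\,d\,n\,\mathcal L_1(Q).$$

**(c)** Let $Q$ maximize the trace. By (a), all pairs satisfy $e_{ij}\le\varepsilon:=C\Delta/r^2$. Since $\operatorname{Tr}Q\ge\operatorname{Tr}Q_0$, (10) gives $\sum_{i,j}e_{ij}\ge0$. Therefore $\|e\|_1\le2n^2\varepsilon$, and so
$$\|Q-Q_0\|_1\le4n^2\varepsilon,\qquad\operatorname{Tr}(Q-Q_0)\le n\varepsilon/2 .$$
Put $S=Q-\hat X\hat X^T\succeq0$. Since $\Pi$ has rank $d$, the sum of the $d$ largest eigenvalues of $Q$ is at least $\langle\Pi,Q\rangle$. By (9),
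$$\operatorname{Tr}S\le\operatorname{Tr}Q-\langle\Pi,Q\rangle=\operatorname{Tr}(Q-Q_0)-\langle\Pi,Q-Q_0\rangle\le Cn\varepsilon .$$
By (11), $\|S\|_1\le Cn^2\varepsilon$. The triangle inequality gives $\mathcal L_1(Q)\le C\varepsilon$.

**(d)** Since $Q_0\in\mathcal F$, part (a) gives $0\le D^+_{ij}-|x_i-x_j|^2\le C\Delta/r^2$. So the objective at $Q_0$ is at most $C\Delta/r^2$. Every minimizer therefore satisfies $0\le D^+_{ij}-D_{ij}(Q)\le C\Delta/r^2$ for all pairs. Hence $\|e\|_{\max}\le C\Delta/r^2$. Apply (10) and Lemma 13. ∎

### Proof of Theorem 2

For $r\ge r_*$, Proposition 12 applied to $G_{r_*}$ with $\varepsilon=0$ gives universal rigidity, and hence global rigidity.

For $r<r_*$, some vertex $v$ has at most $d$ neighbors. Extend its neighbor set to a set of $d$ vertices other than $v$, and reflect $v$ in the hyperplane through them. This preserves all edge lengths. By general position, it changes the distance from $v$ to each remaining vertex. So the framework is not globally rigid.

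The limit of $r_*$ follows from Lemmas 7 and 11. ∎

**Remark (dimension one).** For $d=1$, w.h.p. all gaps between consecutive sample points are at most $\frac54\log n/n$. Lemma 5 then applies with $\rho=r/4$ and $\Lambda=\Gamma=1$ for all $r\in[5\log n/n,1]$. The proof of Theorem 1 above is unchanged, so (a)–(d) hold in this range, which includes the range of [1].
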